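# Universal Dynamical Decoupling at Near-Minimal Cost: Multi-Qubit Systems and Beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uhrig's pulse sequence can lock one known state of an $M$-level system to order $N$ with $N$ pulses. Protecting an unknown state has been far more expensive: nested Uhrig sequences use $(N+1)^{2\log_2M}$ pulses and require $M$ to be a power of two. This work reduces the dependence on the dimension to essentially $M^2$ by two constructions, both valid to all orders in the coupling to any bounded bath. For $m$ qubits, every binary linear code of length $\ell$, dimension $2m$ and distance $N$ yields an $N$th-order sequence of at most $2^\ell$ Pauli pulses. Any fixed order therefore costs only $M^2\,\mathrm{polylog}\,M$ pulses. For arbitrary $M$ and a fixed storage time, two layers of pulses with double-exponential timing reach the error $e^{-\lambda}$ with $O(M^2\lambda^2\ln^2\lambda)$ pulses. Lower bounds for arbitrary unitary pulses show that the factor $M^2$ is necessary in both settings.

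## I. Introduction

A quantum memory loses its contents through unwanted coupling to its surroundings. Dynamical decoupling (DD) counters this loss with fast pulses that act on the memory alone [1]. Every pulse has a cost, so a basic question is how many pulses a given level of protection requires.

For one qubit, efficient sequences are known. Concatenated DD reduces the error after a time $T$ to $O(T^{N+1})$ with $4^N$ pulses [2]. Uhrig DD (UDD) reaches the same order for dephasing with $N$ pulses [3,4], and two nested UDD layers handle general noise with $(N+1)^2$ pulses [5].

Mukhtar, Saw, Soh and Gong carried UDD over to $M$-level systems [6] (see also Ref. [7]). They showed that $N$ pulses preserve the polarization $\mathcal P_{|\Psi\rangle}=2|\Psi\rangle\langle\Psi|-I$ of one preselected state up to $O(T^{N+1})$. They then asked whether all polarizations, and hence an unknown state, can be preserved efficiently.

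To our knowledge the best answer so far is nested UDD (NUDD) [8–11]. For $m$ qubits, with $M=2^m$, it uses

$$L_{\rm NUDD}=(N+1)^{2m}=M^{2\log_2(N+1)} \tag{1}$$

intervals. Thus the power of $M$ grows with the order, and the power of the order grows with $M$. NUDD also fails to protect all states for general $M$, a case that Wang and Liu left open [9]. Recently Kim and Marvian proved that $(M^2-1)N$ Pauli pulses can cancel, through order $N$, the terms linear in the coupling strength $J$ [12]. Their sequences leave an error $O(J^2T^2)$. Randomization likewise removes the terms linear in $J$ [13].

Here we protect all states deterministically, with no weak-coupling assumption. Let $L$ be the number of intervals and let $\Lambda$ bound the total Hamiltonian. We obtain three results.

1. For $m$ qubits and any fixed order $N$, Pauli pulses on a uniform time grid achieve $L=O(M^2m^{\lfloor (N-1)/2\rfloor})$. For all $m$ and $N$ they achieve $L\le2M^46^{N-1}$.
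2. For every $M$, an explicit sequence of clock and shift pulses has error at most $\epsilon_0$ with $L=O[M^2(\Lambda T+\lambda)\lambda\ln^2(1+\lambda)]$, where $\lambda=\ln(e+13JT/\epsilon_0)$. At fixed $m$ and $\Lambda T$, NUDD needs of order $(\lambda/\ln\lambda)^{2m}$ intervals.
3. With arbitrary unitary pulses, order $N$ requires $L>(M^2-1)(\lfloor N/2\rfloor+1)$. At fixed $\Lambda T$, a small error $e^{-\lambda}\le M^{-8}$ requires $L=\Omega(M^2\lambda/\ln\lambda)$.

The first result lowers the exponent of $M$ in Eq. (1) to its optimal value 2. The second lowers the exponent of $\lambda$ from $2m$ to 2, up to logarithms of $\lambda$, in every dimension.

Section II recalls the concatenation of projections and then treats multi-qubit systems, general $M$-level systems and the lower bounds. Section III evaluates the pulse counts in a few cases. Section IV discusses extensions and limitations.

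## II. DD Theory for Multi-Qubit and General Multi-Level Systems

### A. On the Concatenation of Projections

We write the total Hamiltonian as

$$H=H_B+V,\qquad \|V\|\le J,\qquad \|H_B\|+J\le\Lambda . \tag{2}$$

Here $H_B$ acts on the bath alone, and $V$ contains all other terms, including interactions within the system. All norms are operator norms, and $\hbar=1$.

A sequence consists of $L$ free intervals, each followed by an instantaneous unitary pulse on the system, which may be the identity. The product of all pulses is proportional to $I$. If $U_c(t)$ is the product of the pulses applied before time $t$, the propagator is, up to a phase,

$$U=\mathcal T\exp\Big[-i\int_0^TU_c^\dagger(t)HU_c(t)\,dt\Big]. \tag{3}$$

We measure its error by

$$\epsilon=\inf_B\|U-I\otimes B\|, \tag{4}$$

where $B$ runs over bath operators. Every system operator $O$ satisfies $\|U^\dagger OU-O\|=\|[O,U]\|\le2\epsilon\|O\|$. Hence all the polarizations of Ref. [6] are preserved at once to within $2\epsilon$, for any initial state of the system and bath.

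It is convenient to define $\mathcal N(Y)=Y-I\otimes{\rm Tr}_S(Y)/M$. This map annihilates bath operators and has norm at most 2, so $\epsilon\le\|\mathcal N(U)\|\le2\epsilon$.

A sequence with pulses at fixed fractions of $T$ has *order* $N$ if $\epsilon=O(T^{N+1})$ for every bounded $H$. Its Dyson terms through degree $N$ are then bath operators, and the Dyson remainder gives

$$\epsilon\le(\Lambda T)^{N+1}/(N+1)!. \tag{5}$$

Now let $\Omega_1,\dots,\Omega_\ell$ be Pauli operators, and define

$$U_0=e^{-iH\tau},\qquad U_k=\Omega_kU_{k-1}\Omega_kU_{k-1}. \tag{6}$$

Then $U_\ell$ describes $2^\ell$ equal intervals, with $T=2^\ell\tau$. For one qubit, Qi and Dowling showed that the order is $\min(n_y+n_z,n_x+n_z,n_x+n_y)$, where $n_\alpha$ counts the occurrences of $\sigma_\alpha$ in the list [14]. Reference [15] optimized these sequences and named the multi-qubit case as a direction for further work. The known multi-qubit use of Eq. (6) repeats each of $2m$ generators $N$ times, at the cost $M^{2N}$ [9]. We next show that much shorter lists suffice.

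### B. Decoherence Suppression in Multi-Qubit Systems

Let $\sigma$ run over the $4^m$ Pauli strings, and let the $\Omega_k$ be such strings. Denote by $w_k(\sigma)$ the number of operators among $\Omega_1,\dots,\Omega_k$ that anticommute with $\sigma$. An operator that anticommutes with a product must anticommute with one of its factors, so

$$w_k(\sigma'\sigma'')\le w_k(\sigma')+w_k(\sigma''). \tag{7}$$

Write $U_k=I+E^{(k)}$, with $E^{(k)}=\sum_\sigma\sigma\otimes E^{(k)}_\sigma$. We prove by induction that

$$E^{(k)}_\sigma=O\big(\tau^{\,1+w_k(\sigma)}\big) \tag{8}$$

for every $\sigma$, including $\sigma=I$.

For $k=0$ this says only that $U_0=I+O(\tau)$. For $k\ge1$, put $E=E^{(k-1)}$. Equation (6) gives the exact relation

$$E^{(k)}=(E+\Omega_kE\Omega_k)+\Omega_kE\Omega_kE. \tag{9}$$

The bracket contains only strings that commute with $\Omega_k$. For these strings $w_k=w_{k-1}$, so the bracket obeys Eq. (8).

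In the last term of Eq. (9), the coefficient of $\sigma$ is a sum, with phases, of products $E_{\sigma'}E_{\sigma''}$ with $\sigma'\sigma''\propto\sigma$. By Eq. (7), the degree in $\tau$ of each product is at least

$$2+w_{k-1}(\sigma')+w_{k-1}(\sigma'')\ge2+w_{k-1}(\sigma)\ge1+w_k(\sigma).$$

This completes the induction. It follows that *the sequence has order $N$ whenever every nonidentity Pauli string anticommutes with at least $N$ members of the list.*

#### 1. Preserving all two-qubit states

Consider the eight operators

$$\sigma_x^1,\ \ \sigma_z^1,\ \ \sigma_x^2,\ \ \sigma_z^2,\ \ \sigma_y^1\sigma_x^2,\ \ \sigma_y^1\sigma_z^2,\ \ \sigma_x^1\sigma_y^2,\ \ \sigma_z^1\sigma_y^2 . \tag{10}$$

Up to phases, they are the products of an odd number of the first four. They can thus be labeled by the vectors $v\in\mathbb F_2^4$ of odd weight.

Let $s\in\mathbb F_2^4$ record which of the first four operators anticommute with $\sigma$. Then $\sigma$ anticommutes with the operator labeled $v$ exactly when $s\cdot v=1$. This holds for all eight labels if $s=1111$, and for four labels if $s$ is any other nonzero vector.

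The list (10) therefore has order 4 with 256 intervals, where NUDD uses 625. Deleting any one operator leaves order 3 with 128 intervals, where NUDD uses 256.

#### 2. Preserving all $m$-qubit states

This example is the extended Hamming code, and any other binary linear code can take its place. Let $\Gamma_1,\dots,\Gamma_{2m}$ be the operators $\sigma_x^1,\sigma_z^1,\dots,\sigma_x^m,\sigma_z^m$. Let $G$ be the $2m\times\ell$ generator matrix of a code of dimension $2m$, and choose the Pauli strings

$$\Omega_k\propto\prod_{i=1}^{2m}\Gamma_i^{\,G_{ik}}. \tag{11}$$

Define $s\in\mathbb F_2^{2m}$ as before. It vanishes only for $\sigma=I$, and $w_\ell(\sigma)$ is the Hamming weight of the codeword $sG$. We arrive at our first result.

**Result 1.** *A binary linear code of length $\ell$, dimension $2m$ and distance at least $N$ gives an $m$-qubit sequence of order $N$ with $2^\ell$ equal intervals.*

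Each pulse is a product of single-qubit $\pi$ rotations. Codes have entered DD before, with their parameters fixing the locality of the terms removed at first order [16]. Here the distance fixes the order in time.

For explicit sequences we use BCH codes [17]. For integers $r\ge3$ and $t\ge0$ with $rt<2^r-1$, there is a binary linear code of length $2^r-1$, with at most $rt$ parity checks and distance at least $2t+1$.

Take $t=\lfloor(N-1)/2\rfloor$ and the least $r\ge3$ such that $2m+rt\le2^r-1$. Shortening the code, and passing to a subcode if needed, gives length $2m+rt$ and dimension $2m$. An overall parity bit raises the distance to at least $2t+2\ge N$. Since $2^r=O(m)$ at fixed $N$,

$$L\le2M^2\,2^{rt}=O\big(M^2m^{\lfloor(N-1)/2\rfloor}\big). \tag{12}$$

A bound uniform in $N$ follows from the Gilbert–Varshamov argument. Draw the $\Omega_k$ independently and uniformly. For $\sigma\ne I$, the count $w_\ell(\sigma)$ is binomial with parameter $1/2$. With $z=\sqrt2-1$, Markov's inequality gives

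$$\Pr[w_\ell(\sigma)\le N-1]\le z^{1-N}\Big(\frac{1+z}{2}\Big)^{\ell}=(1+\sqrt2)^{N-1}2^{-\ell/2}.$$

The sum over the $M^2-1$ strings is below 1 once $2^\ell\ge M^46^{N-1}$. Hence a sequence of order $N$ exists with

$$L\le2M^4\,6^{N-1}. \tag{13}$$

In particular, an order proportional to the number of qubits has a cost polynomial in $M$.

### C. Double-Exponential DD in $M$-Level Systems

The number of layers in NUDD grows with $M$ because each layer enforces only a twofold symmetry. We now construct a layer that enforces an $M$-fold symmetry. Two such layers will suffice for any $M\ge2$.

The control operators are the shift and clock operators

$$X|n\rangle=|n+1\ {\rm mod}\ M\rangle,\qquad Z|n\rangle=e^{2\pi in/M}|n\rangle. \tag{14}$$

They commute up to a phase and satisfy $X^M=Z^M=I$. An operator that commutes with both has the form $I\otimes B$.

#### 1. The pulse sequence

The role of Uhrig's $\sin^2$ function is played by the entire function

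$$\psi(u)=\tfrac12\,[1+{\rm erf}(\sinh u)], \tag{15}$$

which increases from 0 to 1 on the real line. It is a double-exponential map of the kind that Takahasi and Mori introduced for numerical integration [18]. The contour shift used below is borrowed from the analysis of the trapezoidal rule [19]. We apply it to the whole time-ordered product.

Given an integer $K\ge1$, define $\kappa>0$ by

$$K=\frac{3}{\pi^2}\,\kappa\ln(4\kappa+2), \tag{16}$$

and set

$$R=\tfrac12\ln(4\kappa+2),\qquad h=\frac{2R}{MK},\qquad u_j=-R+jh. \tag{17}$$

These choices ensure that

$$\eta\equiv Mh=\frac{\pi^2}{3\kappa},\qquad \psi(-R)=1-\psi(R)\le\tfrac12e^{-\kappa}. \tag{18}$$

The inequality follows from $\sinh^2R\ge\kappa$ and ${\rm erfc}\,x\le e^{-x^2}$ for $x\ge0$.

For $0\le j,k<MK$, define the times

$$t_{jk}=T\big\{\psi(u_j)+[\psi(u_{j+1})-\psi(u_j)]\,\psi(u_k)\big\}. \tag{19}$$

We apply $Z$ at each $t_{jk}$ with $k\ge1$. We apply $XZ$ at each $t_{j0}$ with $j\ge1$, and once more at $T$. There are $M^2K^2$ pulses, and their product is proportional to $I$. From $t_{jk}$ until the next pulse, $U_c\propto X^jZ^k$, so the Hamiltonian in Eq. (3) is

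$$H_{jk}=(X^jZ^k)^\dagger H\,X^jZ^k .$$

#### 2. Displacing the pulse grid

To analyze this sequence, we extend both indices to all integers and displace the two grids by $a$ and $b$. Define

$$\delta_j(a)=\psi(u_{j+1}+a)-\psi(u_j+a),$$

$$\mathcal U(a,b)=\prod_{(j,k)\in\mathbb Z^2}\exp\big[-iT\delta_j(a)\delta_k(b)H_{jk}\big]. \tag{20}$$

The factors are ordered first by $j$ and then by $k$, with later factors on the left. For real $a$ and $b$, this is the unitary propagator of an infinite sequence of total duration $T$.

We also need complex displacements. For $u=x+iy$ with $|y|\le\pi/6$,

$${\rm Re}\,\sinh^2u=\sinh^2x\cos2y-\sin^2y\ge\tfrac12\sinh^2x-\tfrac14,$$

and $|\cosh u|\le\cosh x$. Since $\psi'(u)=\pi^{-1/2}\cosh u\;e^{-\sinh^2u}$, we obtain

$$|\psi'(x+iy)|\le\pi^{-1/2}e^{1/4}\cosh x\;e^{-\frac12\sinh^2x}. \tag{21}$$

The right side integrates over $x$ to $\sqrt2\,e^{1/4}<2$. It also vanishes as $|x|\to\infty$, so $\psi$ keeps its limits 0 and 1 throughout the strip. Therefore

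$$\sum_j\delta_j(a)=1,\qquad\sum_j|\delta_j(a)|\le2\qquad(|{\rm Im}\,a|\le\pi/6), \tag{22}$$

with uniform convergence on compact sets.

Let one of $a,b$ lie in this strip and let the other be real. Consider a finite subproduct of Eq. (20). Inserting further factors whose weights $|\delta_j\delta_k|$ sum to $\mu$ changes it by at most $\mu\Lambda Te^{2\Lambda T}$. The infinite product thus converges locally uniformly. It is continuous on the strip and analytic inside.

Next expand $\mathcal U$ in powers of $H_B$ and $V$. By Eq. (22), the terms without $V$ sum to $e^{-iTH_B}$. The remaining terms have total norm at most $e^{2(\|H_B\|+J)T}-e^{2\|H_B\|T}$. Hence

$$\|\mathcal U(a,b)-e^{-iTH_B}\|\le C\equiv2JT\,e^{2\Lambda T}. \tag{23}$$

The key point is that a displacement by one grid step is the same as conjugation by a pulse. Indeed,

$$\delta_j(a+h)=\delta_{j+1}(a),\qquad H_{j-1,k}=XH_{jk}X^\dagger,\qquad H_{j,k-1}=ZH_{jk}Z^\dagger.$$

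Shifting either index preserves the order of the factors in Eq. (20), so

$$\mathcal U(a+h,b)=X\,\mathcal U(a,b)X^\dagger,\qquad \mathcal U(a,b+h)=Z\,\mathcal U(a,b)Z^\dagger. \tag{24}$$

In particular, $\mathcal U$ has period $\eta=Mh$ in each variable. Its average over both periods commutes with $X$ and $Z$, and therefore

$$\frac1{\eta^2}\int_0^\eta\!\!\int_0^\eta\mathcal U(a,b)\,da\,db=I\otimes B,\qquad\|B\|\le1. \tag{25}$$

#### 3. The decoupling error

It remains to show that $\mathcal U$ is close to its average. Fix a real $b$ and expand

$$\mathcal U(a,b)-e^{-iTH_B}=\sum_{p\in\mathbb Z}F_p\,e^{2\pi ipa/\eta}.$$

In the integral for $F_p$ with $p\ne0$, move the contour to ${\rm Im}\,a=-(\pi/6)\,{\rm sgn}\,p$. The two vertical sides cancel by periodicity. Equations (18) and (23) then give

$$\|F_p\|\le Ce^{-\pi^2|p|/(3\eta)}=Ce^{-\kappa|p|}. \tag{26}$$

For real arguments, averaging over $a$ thus changes $\mathcal U$ by at most $2C/(e^\kappa-1)$. The same holds for averaging over $b$ at any real $a$. Performing the two averages in turn, we find

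$$\|\mathcal U(0,0)-I\otimes B\|\le\frac{4C}{e^\kappa-1}. \tag{27}$$

Finally, compare $\mathcal U(0,0)$ with the propagator $U$ of the finite sequence. Their Hamiltonians agree on all intervals of Eq. (20) with $0\le j,k<MK$. By Eq. (18), these intervals have total length

$$T[\psi(R)-\psi(-R)]^2\ge T(1-2e^{-\kappa}).$$

At other times the Hamiltonians differ by at most $2J$. Duhamel's formula gives $\|U-\mathcal U(0,0)\|\le4JTe^{-\kappa}$. Adding Eq. (27) yields our second result.

**Result 2.** *For every $M\ge2$ and $K\ge1$, the $M^2K^2$ pulses at the times (19) satisfy*

$$\epsilon\le\|U-I\otimes B\|\le\frac{12\,JT\,e^{2\Lambda T}}{e^\kappa-1}, \tag{28}$$

*with $\kappa$ given by Eq. (16).*

The bound does not depend on $M$, and it includes every order in $V$.

For long storage times we repeat the sequence. Given a target error $\epsilon_0$, put $\lambda=\ln(e+13JT/\epsilon_0)$ and divide $T$ into $n=\lceil\Lambda T/\lambda\rceil$ equal blocks. In each block use $K=\lceil(9/\pi^2)\lambda\ln(12\lambda+2)\rceil$, so that $\kappa\ge3\lambda$.

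By Eq. (28), each block has error at most $13J(T/n)e^{-\lambda}$. These errors at most add, because $\|B\|\le1$. We conclude that $\epsilon\le\epsilon_0$ with

$$L=nM^2K^2=O\big[M^2(\Lambda T+\lambda)\,\lambda\ln^2(1+\lambda)\big], \tag{29}$$

where the implied constant is absolute. The design uses no information about $H$ beyond the bounds $J$ and $\Lambda$.

### D. Minimum Number of Pulses

We now allow arbitrary unitary pulses and choose units with $T=1$. As a test bath, take a copy of the system together with one spin. Let $|\Phi\rangle$ be a maximally entangled state of the system and its copy, and set

$$H_B=\frac\omega2\sigma_z,\qquad V=J\big(|\Phi\rangle\langle\Phi|-M^{-2}\big)\otimes\sigma_x . \tag{30}$$

For a unit vector $|v\rangle$ of the system and its copy, define

$$f(t)=M^2\,|\langle v|U_c^\dagger(t)|\Phi\rangle|^2\ge0.$$

These vectors lie in a space of dimension $M^2$. We can therefore choose $|v\rangle$ so that $f$ vanishes on any prescribed $M^2-1$ free intervals.

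Let $D$ be the term linear in $J$ in $e^{iH_B}U$. Since ${\rm Tr}_SV=0$, we have $\mathcal N(D)=D$. Direct evaluation gives

$$\langle v,\uparrow|D|v,\downarrow\rangle=-\frac{iJ}{M^2}\int_0^1e^{i\omega t}[f(t)-1]\,dt. \tag{31}$$

#### 1. Sequences of a given order

Suppose that the sequence has order $N\ge1$. Then $\mathcal N(e^{iH_B}U)$ has no terms of total degree at most $N$ in $(\omega,J)$. By Eq. (31),

$$\int_0^1f\,p\,dt=\int_0^1p\,dt \tag{32}$$

for every polynomial $p$ of degree below $N$.

We use the classical separation argument for Gaussian quadrature nodes [20]. Let $P$ be the Legendre polynomial on $[0,1]$ of degree $q=\lfloor N/2\rfloor$. Its zeros divide $(0,1)$ into $q+1$ open gaps. We claim that $f$ cannot vanish on a whole gap.

For $q=0$ this follows from $\int f=1$. For $q\ge1$, divide $P^2$ by $t-t_i$ for each of the one or two zeros $t_i$ that bound the gap. The quotient $p$ has degree below $N$ and constant sign outside the gap. It equals $P$ times a polynomial of lower degree, so $\int p=0$. If $f$ vanished on the gap, Eq. (32) would force $f=0$ almost everywhere, contradicting $\int f=1$.

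Each gap must therefore meet at least $M^2$ free intervals, and so contain at least $M^2-1$ pulse times. Hence

$$L\ge1+(M^2-1)\big(\lfloor N/2\rfloor+1\big). \tag{33}$$

For general noise, this strengthens both the first-order bound $L\ge M^2$ [21] and the sign-change bound of $N$ pulses [12].

#### 2. Sequences of a given accuracy

Suppose instead that the error is at most $\epsilon_0>0$ for every Hamiltonian with $\|H_B\|+\|V\|\le\Lambda$. Choose an integer $n\ge\Lambda$ such that $L\le(M^2-1)n$, and put $d=10n+1$. We will show that

$$\epsilon_0\ge M^{-4}\Big(\frac{\Lambda}{12d}\Big)^{8d}. \tag{34}$$

This is immediate if $\sqrt{\epsilon_0}>\Lambda/2$. Otherwise take $J=\sqrt{\epsilon_0}$ in Eq. (30). The Dyson remainder after $D$ has norm at most $J^2/2$. Applying $\mathcal N$ gives $\|D\|\le2\epsilon_0+J^2$, and so

$$\Big|\int_0^1e^{i\omega t}(f-1)\,dt\Big|\le3M^2\sqrt{\epsilon_0}\qquad(|\omega|\le\Lambda). \tag{35}$$

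Some group of at most $M^2-1$ consecutive intervals has total length at least $1/n$. We can thus make $f$ vanish on a window $|t-t_0|<\rho$ inside $[0,1]$, with $\rho=1/(2n)$. Put $\nu=\Lambda/(4d)\le1$ and define

$$y=\frac{\sin[\nu(t-t_0)]}{\sin\nu},\qquad S=\frac{\sin(d\arcsin y)}{y},\qquad\phi=(\rho^2-y^2)S^4 .$$

On $[0,1]$ we have $|t-t_0|\le|y|\le\min(1,\,1.2|t-t_0|)$. Hence $\phi\le0$ outside the window, and $\int f\phi\le0$.

Moreover, $|S|\le\min(d,1/|y|)$, while $S\ge2d/\pi$ for $|y|\le1/d$. These bounds give

$$\int_0^1S^4dt\ge\Big(\frac{2d}\pi\Big)^4\frac{2}{1.2\,d}\ge\frac{d^3}4,\qquad\int_0^1y^2S^4dt\le\int_0^1S^2dt\le4d .$$

It follows that

$$\int_0^1(1-f)\,\phi\,dt\ge\frac{d^3}{16n^2}-4d\ge2d. \tag{36}$$

On the other hand, $d$ is odd, so $yS$ is, up to sign, the Chebyshev polynomial of degree $d$ in $y$. The absolute values of its coefficients sum to at most $(1+\sqrt2)^d$. Thus $\phi$ is a sum of terms $c_\omega e^{i\omega t}$ with $|\omega|\le4d\nu=\Lambda$ and

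$$\sum_\omega|c_\omega|\le2\Big(\frac{1+\sqrt2}{\sin\nu}\Big)^{4d}\le2\Big(\frac{12d}{\Lambda}\Big)^{4d}.$$

Equations (35) and (36) now give $2d\le6M^2\sqrt{\epsilon_0}\,(12d/\Lambda)^{4d}$, which implies Eq. (34).

If $\epsilon_0=e^{-\lambda}\le M^{-8}$, Eq. (34) yields $\lambda\le16d\ln(12d/\Lambda)$. Taking the least admissible $n$ and restoring $T$, we obtain our third result.

**Result 3.** *Every sequence of order $N$ obeys Eq. (33). At fixed $\Lambda T$ and for sufficiently large $\lambda$, a worst-case error $e^{-\lambda}\le M^{-8}$ requires $L\ge cM^2\lambda/\ln\lambda$, where $c>0$ depends only on $\Lambda T$.*

The same test function determines the cost of NUDD. Take $V=J\sigma\otimes\sigma_x$, where $\sigma$ anticommutes only with the pulse of the outermost layer. The sign $\chi(t)$ defined by $U_c^\dagger\sigma U_c=\chi\sigma$ changes $N$ times. One of the functions $f=1\pm\chi$ therefore vanishes on a window of length $1/(N+1)$, and it obeys Eq. (35) without the factor $M^2$.

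The argument above then forces $N=\Omega(\lambda/\ln\lambda)$, and Eq. (5) shows that an order of this size suffices. At fixed $m$ and $\Lambda T$, the sequences of Eq. (1) thus cost $\Theta[(\lambda/\ln\lambda)^{2m}]$. Equation (29) is asymptotically smaller for every $m\ge2$.

## III. Simple Worked Examples

The numbers in this section are evaluations of the formulas above. No simulation is involved.

The table compares Result 1 with NUDD and with the lower bound. A code is labeled by its length, dimension and distance. The first four codes come from the BCH construction of Sec. II B, and the last is the extended Golay code [17].

| Qubits | Order | Code | $L$, Result 1 | $L$, NUDD | Bound (33) |
|---|---|---|---|---|---|
| 2 | 4 | [8,4,4] | 256 | 625 | 46 |
| 3 | 4 | [11,6,4] | 2,048 | 15,625 | 190 |
| 3 | 6 | [15,6,6] | 32,768 | 117,649 | 253 |
| 5 | 4 | [15,10,4] | 32,768 | 9,765,625 | 3,070 |
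| 6 | 8 | [24,12,8] | $1.7\times10^7$ | $2.8\times10^{11}$ | 20,476 |

For Result 2, take $\Lambda T=1$ and $K=27$. Then $\kappa>20$, and Eq. (28) guarantees $\epsilon<2\times10^{-7}$ with $729M^2$ pulses. This amounts to 6,561 pulses for a three-level system, which NUDD cannot fully protect without an extra level.

For two, three and five qubits the counts are 11,664, 46,656 and 746,496. Ninth-order NUDD has the similar guarantee $2.8\times10^{-7}$ from Eq. (5), and it uses $10^4$, $10^6$ and $10^{10}$ intervals. Both guarantees are upper bounds, so the crossover for a particular bath may lie elsewhere.

## IV. Discussion and Conclusion

Both constructions tolerate an analytic time dependence of $H$. In Eq. (9), the two copies of $E$ then begin at times separated by $2^{k-1}\tau$. For a string that anticommutes with $\Omega_k$, the bracket becomes the difference of its coefficients at these two times. This difference carries one more power of $\tau$, as Eq. (8) requires.

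For Result 2, assume that $H_B(t)$ and $V(t)$ are analytic near the disk $|t|\le2T$ and obey Eq. (2) there. Replace each factor of Eq. (20) by the ordered exponential along the corresponding straight segment in complex time. By Eq. (22), these segments stay in the disk and have total length at most $2T$. The propagator of $H_B(t)$ does not depend on the path, and it replaces $e^{-iTH_B}$ in Eq. (23). The rest of the proof is unchanged.

Result 2 is related to the emergent symmetries of periodically and quasiperiodically driven systems [22,23]. Those symmetries hold very accurately, but in a dressed frame that depends on $H$, and for a memory the dressing is itself an error. The timing (19) can be viewed as switching the dressing on and off smoothly. Fractal driving also produces accurate symmetries, by repeating all generators at every level [24]. Result 1 replaces such repetition by a good code.

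Several limitations remain.

- Neither construction improves on Ref. [5] for one qubit, and the $N$ pulses of Ref. [6] remain the cheaper choice for one known state.
- At fixed $m$ and very large $N$, NUDD is shorter than the sequences of Result 1.
- Result 2 bounds the error itself and does not cancel Taylor coefficients exactly. It answers the question of Wang and Liu in the sense of finite accuracy. Whether exact order $N$ is possible at a cost polynomial in both $M$ and $N$ is still open.
- A factor of about $\lambda$ separates Eq. (29) from Result 3.
- All pulses are assumed ideal. This matters especially for Eq. (19), whose shortest intervals are exponentially small in $\kappa$.
- On a qubit register, $Z$ is a product of single-qubit phase gates, but $X$ is a multi-qubit gate. It occurs in $MK$ of the $M^2K^2$ pulses.

In summary, all states of a multi-level system can be protected to high accuracy at a cost whose dependence on dimension is close to that of first-order decoupling. Linear codes achieve this for qubits at any fixed order. Double-exponential timing achieves it in every dimension, with an overhead polylogarithmic in the inverse error. In both cases the exponent of $M$ is optimal.

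## References

[1] L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999).

[2] K. Khodjasteh and D. A. Lidar, Phys. Rev. Lett. **95**, 180501 (2005).

[3] G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007).

[4] W. Yang and R.-B. Liu, Phys. Rev. Lett. **101**, 180403 (2008).

[5] J. R. West, B. H. Fong, and D. A. Lidar, Phys. Rev. Lett. **104**, 130501 (2010).

[6] M. Mukhtar, T. B. Saw, W. T. Soh, and J. Gong, Phys. Rev. A **81**, 012331 (2010); arXiv:0911.1676.

[7] D. Dhar, L. K. Grover, and S. M. Roy, Phys. Rev. Lett. **96**, 100405 (2006).

[8] M. Mukhtar, W. T. Soh, T. B. Saw, and J. Gong, Phys. Rev. A **82**, 052338 (2010).

[9] Z.-Y. Wang and R.-B. Liu, Phys. Rev. A **83**, 022306 (2011).

[10] L. Jiang and A. Imambekov, arXiv:1104.5021 (2011).

[11] Y. Xia, G. S. Uhrig, and D. A. Lidar, arXiv:1111.3289 (2011).

[12] L. Kim and M. Marvian, arXiv:2602.05343 (2026).

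[13] C. Yi, L. Kim, and M. Marvian, arXiv:2409.18369 (2024).

[14] H. Qi and J. P. Dowling, arXiv:1507.07303 (2015).

[15] H. Qi, J. P. Dowling, and L. Viola, arXiv:1702.05533 (2017).

[16] M. T. P. Nguyen, M. Rimbach-Russ, and S. Bosco, arXiv:2508.08213 (2025).

[17] F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes* (North-Holland, Amsterdam, 1977).

[18] H. Takahasi and M. Mori, Publ. Res. Inst. Math. Sci. **9**, 721 (1974).

[19] L. N. Trefethen and J. A. C. Weideman, SIAM Rev. **56**, 385 (2014).

[20] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, Providence, 1975), Chap. 3.

[21] P. Wocjan, M. Rötteler, D. Janzing, and T. Beth, Quantum Inf. Comput. **2**, 133 (2002).

[22] D. V. Else, B. Bauer, and C. Nayak, Phys. Rev. X **7**, 011026 (2017).

[23] D. V. Else, W. W. Ho, and P. T. Dumitrescu, arXiv:1910.03584 (2019).

[24] K. Agarwal and I. Martin, arXiv:1905.06389 (2019).
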